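\documentclass[leqno,twoside,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Qin}{\mathcal{Q}_2^{in}}
\newcommand{\Lin}{\mathcal{L}_2^{in}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of convergence of equilibria]
{A short proof of convergence of equilibria \\
for incompressible von K\'arm\'an plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and Li showed that equilibria of incompressible elastic plates
of thickness $h$, with energy of order $h^4$, converge to solutions of
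the incompressible von K\'arm\'an equations. We give a short proof, in
which trigonometric test fields replace the truncated ones, and a
pointwise inequality replaces the compactness analysis of the stresses.
\end{abstract}

\maketitle

\section{Introduction and the main result}

This paper gives a new proof of the theorem of Lewicka and Li
\cite[Theorem 1.1]{LL} on the vanishing thickness limit of equilibria
of incompressible plates. Besides textbook facts on Sobolev spaces,
Korn's inequality among them, we use without proof only the
approximation by rotations due to Friesecke, James and M\"uller
(Theorem \ref{rigidity}), which is also the starting point of \cite{LL}.

\subsection{The three-dimensional energy}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Points of the
plate $\Omega^h=\Omega\times(-\frac h2,\frac h2)$ are written as
$x=(x',x_3)$. To $u^h\in W^{1,2}(\Omega^h,\R^3)$ we assign the elastic
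and the total energy:
\begin{equation*}
I^h(u^h)=\frac1h\int_{\Omega^h}W_{in}(\nabla u^h)\dd x,\qquad
J^h(u^h)=I^h(u^h)-\frac1h\int_{\Omega^h}f^h\cdot u^h\dd x.
\end{equation*}
The force is $f^h(x)=h^3f(x')e_3$ with $f\in L^2(\Omega)$. We put
$W_{in}(F)=W(F)$ when $\det F=1$, and $W_{in}(F)=+\infty$ otherwise.
With $\R^{3\times3}_+=\{F;\ \det F>0\}$, the hypotheses of \cite{LL}
on $W:\R^{3\times3}\to[0,\infty]$ are:
\begin{itemize}
\item[(a)] $W(RF)=W(F)$ for all $R\in SO(3)$ and all $F$.
\item[(b)] $W=0$ on $SO(3)$, and $W(F)\geq c\dist^2(F,SO(3))$ for some
$c>0$.
\item[(c)] $W=+\infty$ outside $\R^{3\times3}_+$, and $W(F)\to+\infty$
as $\det F\to0+$.
\item[(d)] $W$ is $\mathcal C^1$ on $\R^{3\times3}_+$, and
$\mathcal C^2$ near $SO(3)$.
\item[(e)] The stress $\tau(F)=DW(F)F^T$ obeys Ball's bound \cite{Ball}:
\begin{equation}\label{growth}
|\tau(F)|\leq C\,(W(F)+1)\qquad\forall F\in\R^{3\times3}_+.
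\end{equation}
\end{itemize}

\subsection{Notation}
We write $\langle F_1:F_2\rangle=\Tr(F_1^TF_2)$,
$|F|^2=\langle F:F\rangle$ and $\sym F=\frac12(F+F^T)$. The upper left
$2\times2$ block of $F\in\R^{3\times3}$ is $F''$, and
$F_{13,23}=(F_{13},F_{23})$. Symmetric traceless matrices are
parametrized by the linear map:
\begin{equation*}
S(H,d)=\left[\begin{array}{cc}\sym H& d/2\\ d^T/2&-\Tr H\end{array}\right],
\qquad H\in\R^{2\times2},\quad d\in\R^2.
\end{equation*}
A dot denotes the derivative of a function of one variable, and
$\mathcal C^k_b$ consists of the $\mathcal C^k$ functions that are
bounded together with their derivatives up to order $k$. Constants $C$
do not depend on $h$. Subsequences are not relabelled.

\subsection{The von K\'arm\'an functional}
Let $\mathcal L_3=D^2W(\Id)$, a positive semidefinite self-adjoint
operator on $\R^{3\times3}$, and let
$\mathcal Q_3(F)=\langle\mathcal L_3(F):F\rangle$. Differentiating (a)
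in $R$ and in $F$, and using $DW(\Id)=0$, we get:
\begin{equation}\label{tau}
\tau(F)^T=\tau(F),\qquad \tau(RF)=R\,\tau(F)R^T,\qquad
\tau(\Id+B)=\mathcal L_3(B)+o(|B|).
\end{equation}
Hence $\mathcal L_3$ takes symmetric values and, being self-adjoint,
vanishes on skew matrices. The reduced quadratic form of \cite{LC,LL}
can therefore be written as:
\begin{equation}\label{Q2}
\Qin(H)=\min\big\{\mathcal Q_3(F);\ F''=H,\ \Tr F=0\big\}
=\min_{d\in\R^2}\mathcal Q_3(S(H,d)).
\end{equation}
Let $\Lin$ be the self-adjoint operator with
$\langle\Lin(H):H\rangle=\Qin(H)$, and note that
$\Lin(H)=\Lin(\sym H)$ is a symmetric matrix. The incompressible von
K\'arm\'an functional is:
\begin{equation}\label{VK}
\mathcal I(w,v)=\frac12\int_\Omega\Qin\Big(\sym\nabla w+\frac12\nabla
v\otimes\nabla v\Big)\dd x'+\frac1{24}\int_\Omega\Qin(\nabla^2v)\dd x'.
\end{equation}

\subsection{Critical points}
As in \cite{LL}, a deformation $u^h$ of finite energy is called a
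critical point of $J^h$ if, for every divergence-free
$\phi\in\mathcal C^1_b(\R^3,\R^3)$:
\begin{equation}\label{EqEqn}
\int_{\Omega^h}\big\langle\tau(\nabla u^h):\nabla\phi(u^h)\big\rangle\dd x
=\int_{\Omega^h}f^h\cdot\phi(u^h)\dd x.
\end{equation}
Here $\nabla\phi(u^h)$ means $(\nabla\phi)\circ u^h$. The condition
expresses the stationarity of $J^h$ when $u^h$ is composed with the
volume preserving flow of $\phi$.

\subsection{The main result}

\begin{theorem}[Lewicka and Li]\label{thmain}
Let $u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy \eqref{EqEqn} and
$I^h(u^h)\leq Ch^4$, for all small $h>0$. One can choose
$\bar R^h\in SO(3)$ and $c^h\in\R^3$ so that the maps:
\begin{equation*}
y^h(x)=(\bar R^h)^Tu^h(x',hx_3)-c^h,\qquad x\in\Omega^1,
\end{equation*}
have the following properties, along a subsequence $h\to0$:
\begin{itemize}
\item[(i)] $\bar R^h\to\bar R\in SO(3)$.
\item[(ii)] $y^h\to(x',0)$ in $W^{1,2}(\Omega^1,\R^3)$.
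\item[(iii)] $v^h=\frac1h\int_{-1/2}^{1/2}y_3^h\dd x_3$ converges in
$W^{1,2}(\Omega)$ to some $v\in W^{2,2}(\Omega)$.
\item[(iv)] $w^h=\frac1{h^2}\int_{-1/2}^{1/2}\big((y^h)'-x'\big)\dd x_3$
converges weakly in $W^{1,2}(\Omega,\R^2)$ to some $w$.
\item[(v)] The pair $(w,v)$ is a critical point of
$\mathcal I(w,v)-\bar R_{33}\int_\Omega fv$. That is, the fields:
\begin{equation*}
N=\Lin\Big(\sym\nabla w+\frac12\nabla v\otimes\nabla v\Big),\qquad
M=\Lin(\nabla^2v)
\end{equation*}
satisfy, for all $\tilde w\in W^{1,2}(\Omega,\R^2)$ and
$\tilde v\in W^{2,2}(\Omega)$:
\begin{gather}
\int_\Omega\langle N:\nabla\tilde w\rangle\dd x'=0,\label{EL1}\\
\int_\Omega\langle N:\nabla v\otimes\nabla\tilde v\rangle\dd x'
+\frac1{12}\int_\Omega\langle M:\nabla^2\tilde v\rangle\dd x'
=\bar R_{33}\int_\Omega f\tilde v\dd x'.\label{EL2}
\end{gather}
\end{itemize}
\end{theorem}

In \cite{LL} the domain is simply connected, which we do not need. The
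Lipschitz regularity of $\partial\Omega$ is left implicit there, and is
used through Theorem \ref{rigidity}. The Appendix, which is not part of
the proof, shows that the statement is false if no regularity is assumed.

\subsection{Relation to earlier work}
Plate theories were obtained as $\Gamma$-limits by Friesecke, James and
M\"uller \cite{FJMgeo,FJM}, and the functional \eqref{VK} by Li and
Chermisi \cite{LC}. Convergence of equilibria in the von K\'arm\'an
regime goes back to M\"uller and Pakzad \cite{MP}, who assumed linear
growth of $DW$; see \cite{L} for shells. Mora and Scardia \cite{MS}
treated compressible plates under \eqref{growth}. Their method was
adapted to rods in \cite{DM} and to incompressible plates in \cite{LL}.
We know of no proof of Theorem \ref{thmain} other than the one in
\cite{LL}.

That proof has to deal with three obstacles. Our contribution is a
direct way around each of them.

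First, the scaled stresses are bounded only in $L^1$. In \cite{MS,LL}
they are split into a part weakly compact in $L^2$ and a remainder
carried by a small set, and the two parts are followed through each
limit passage. We use instead the inequality \eqref{pointwise}. It lets
us pass to the limit in \eqref{EqEqn} once, in Lemma \ref{limit}, after
which the three-dimensional stresses do not appear again.

Second, the natural test fields are polynomials in the normal variable
$z_3$, while \eqref{EqEqn} admits only bounded fields. In \cite{LL}
they are truncated at three differently tuned $h$-dependent levels, and
the errors are controlled by estimates on the level sets of $y_3^h/h$.
We replace $z_3$ and $z_3^2/2$ by $\sin z_3$ and $1-\cos z_3$, and
nothing has to be truncated.

Third, \eqref{EL2} is obtained in \cite{LL} by eliminating a singular
term, the shear stress divided by $h$, between two limit identities. We
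test with the single field \eqref{KL}. The cancellation then takes
place in its symmetric gradient, and the singular term never arises.

The other ingredients are known. The order of the argument (shear
stress, then stretching, then bending) is that of \cite{MP}. Lemma
\ref{compact} is essentially \cite[Lemmas 1 and 2]{FJM}, with the
rotation $\bar R^h$ chosen as in \cite{LL}; we prove it for
completeness. The inequality \eqref{pointwise} refines a bound on the
stress in \cite[Section 4, Step 2]{MS}. From \cite{LL} we take the form
\eqref{field} of the divergence-free fields, the statements of Lemmas
\ref{algebra}, \ref{trace} and \ref{shear}, which receive shorter
proofs, and the last step of Section \ref{secEL2}. The field \eqref{KL}
is a bounded, divergence-free variant of the classical Kirchhoff--Love
displacement $(-z_3\nabla\xi,\xi)$, see \cite{Ciarlet}.

\section{Compactness and the limiting strain}

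The following consequence of the rigidity estimate of \cite{FJMgeo}
involves neither equilibrium nor incompressibility.

\begin{theorem}[{\cite[Theorem 6 and Remark 5]{FJM}}]\label{rigidity}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let
$u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy
$\frac1h\int_{\Omega^h}\dist^2(\nabla u^h,SO(3))\dd x\leq Ch^4$. Then
for small $h$ there are $R^h\in W^{1,2}(\Omega,\R^{3\times3})$, with
values in $SO(3)$, such that:
\begin{equation}\label{rig}
\|\nabla u^h(x',hx_3)-R^h(x')\|_{L^2(\Omega^1)}\leq Ch^2,\qquad
\|\nabla R^h\|_{L^2(\Omega)}\leq Ch.
\end{equation}
\end{theorem}

From now on $u^h$ is as in Theorem \ref{thmain}. By (b), the bounds
\eqref{rig} apply.

\begin{lemma}\label{compact}
There exist $\bar R^h$, $c^h$ and a subsequence for which the
assertions {\rm(i)--(iv)} of Theorem \ref{thmain} hold, and:
\begin{equation}\label{y3}
y_3^h/h\to x_3+v(x')\quad\mbox{in }W^{1,2}(\Omega^1).
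\end{equation}
Moreover:
\begin{equation}\label{dec}
F^h:=(\bar R^h)^T\nabla u^h(x',hx_3)=Q^h(\Id+h^2G^h),
\end{equation}
where $Q^h:\Omega\to SO(3)$ tends to $\Id$ in measure, $G^h\wto G$
weakly in $L^2(\Omega^1)$, and:
\begin{equation}\label{strain}
\sym G''=\sym\nabla w+\frac12\nabla v\otimes\nabla v-x_3\nabla^2v.
\end{equation}
\end{lemma}

Note that, by dominated convergence, multiplication by such $Q^h$ or
$(Q^h)^T$ preserves both strong and weak limits in $L^2$.

\begin{proof}
{\bf 1.} Let $P^h$ be the mean value of $\nabla u^h$, let $\bar R^h$ be
a rotation nearest to $P^h$, and choose $c^h$ so that $y^h-(x',0)$ has
mean zero. For skew $K$, the function
$t\mapsto\langle\bar R^he^{tK}:P^h\rangle$ is maximal at $t=0$. Hence
$(\bar R^h)^TP^h$, which is the mean of $F^h$, is symmetric.

By \eqref{rig} and Poincar\'e's inequality,
$\|R^h-P^h\|_{L^2(\Omega)}\leq Ch$. Since
$|\bar R^h-P^h|\leq|R^h-P^h|$ pointwise, it follows that
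$\|R^h-\bar R^h\|_{W^{1,2}(\Omega)}\leq Ch$. Put
$Q^h=(\bar R^h)^TR^h=\Id+hA^h$ and define $G^h$ by \eqref{dec}. Then
$A^h$ is bounded in $W^{1,2}(\Omega)$ and $G^h$ is bounded in
$L^2(\Omega^1)$. Along a subsequence, (i) holds, $G^h\wto G$ in $L^2$,
and $A^h$ converges in $L^4$ to some $A\in W^{1,2}(\Omega)$.
Orthogonality of $Q^h$ gives $\sym A^h=-\frac h2(A^h)^TA^h$, so $A$ is
skew. As $F^h-\Id=hA^h+h^2Q^hG^h$, we obtain:
\begin{equation}\label{two}
\frac{F^h-\Id}{h}\to A,\qquad
\frac{\sym(F^h-\Id)}{h^2}\wto\sym G-\frac12A^TA
\qquad\mbox{in }L^2(\Omega^1).
\end{equation}

{\bf 2.} The columns of $F^h$ are $\partial_1y^h$, $\partial_2y^h$ and
$\partial_3y^h/h$. Thus \eqref{two} and Poincar\'e's inequality give
(ii). They also show that $y_3^h/h$ converges in $W^{1,2}(\Omega^1)$ to
a function with gradient $(A_{31},A_{32},1)$. This is \eqref{y3}, with
$\nabla v=(A_{31},A_{32})\in W^{1,2}(\Omega)$, and (iii) follows by
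integrating in $x_3$.

The field $w^h$ has mean zero. Its gradient
$\nabla w^h=h^{-2}\int_{-1/2}^{1/2}(F^h-\Id)''\dd x_3$ has symmetric
mean, and $\sym\nabla w^h$ is bounded in $L^2$ by \eqref{two}. By
Korn's inequality $w^h$ is bounded in $W^{1,2}(\Omega)$, so (iv) holds
along a subsequence. In particular $A''=\lim h\nabla w^h=0$, and hence
$(A^TA)''=\nabla v\otimes\nabla v$.

{\bf 3.} The field $U^h=h^{-2}((y^h)'-x')$ has $x_3$-average $w^h$, and
$\partial_3U^h=F^h_{13,23}/h\to A_{13,23}=-\nabla v$ in $L^2(\Omega^1)$.
Poincar\'e's inequality on vertical segments yields
$U^h\to w-x_3\nabla v$ in $L^2(\Omega^1)$. We now pass to the limit, in
the sense of distributions, in the identity
$\sym\nabla_{x'}U^h=h^{-2}\sym(F^h-\Id)''$. By \eqref{two}, the result
is \eqref{strain}.
\end{proof}

\section{The limit of the equilibrium equation (\ref{EqEqn})}

Define the limiting stress
$E=\mathcal L_3(G)\in L^2(\Omega^1,\R^{3\times3})$. It is symmetric.

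\begin{lemma}\label{limit}
Let $\phi^h\in\mathcal C_b^1(\R^3,\R^3)$ be divergence-free, and put
$\Psi^h=\sym\nabla\phi^h(y^h)$. Assume that:
\begin{equation*}
h\|\Psi^h\|_{L^\infty}\leq C,\qquad\mbox{and}\qquad
\Psi^h\to\Psi,\quad h\phi^h(y^h)\to\psi\quad\mbox{in }L^2(\Omega^1).
\end{equation*}
Then:
\begin{equation*}
\int_{\Omega^1}\langle E:\Psi\rangle\dd x
=\int_{\Omega^1}fe_3\cdot\bar R\psi\dd x.
\end{equation*}
\end{lemma}

\begin{proof}
{\bf 1.} For every $\epsilon>0$ there is $C_\epsilon$ such that,
whenever $\det(\Id+B)>0$:
\begin{equation}\label{pointwise}
|\tau(\Id+B)-\mathcal L_3(B)|\leq\epsilon|B|
+C_\epsilon\big(|B|^2+W(\Id+B)\big).
\end{equation}
Indeed, by \eqref{tau} there is $\delta>0$ such that the left hand side
is at most $\epsilon|B|$ for $|B|\leq\delta$. For $|B|>\delta$ it is at
most $C(W(\Id+B)+1+|B|)$ by \eqref{growth}, and
$1+|B|\leq(\delta^{-2}+\delta^{-1})|B|^2$.

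{\bf 2.} Test \eqref{EqEqn} with the divergence-free field
$z\mapsto\bar R^h\phi^h((\bar R^h)^Tz-c^h)$, and rescale to $\Omega^1$.
In view of \eqref{dec} and the first two identities in \eqref{tau},
this gives:
\begin{equation}\label{Eq2}
\int_{\Omega^1}\big\langle h^{-2}\tau(\Id+h^2G^h):
(Q^h)^T\Psi^hQ^h\big\rangle\dd x
=h\int_{\Omega^1}fe_3\cdot\bar R^h\phi^h(y^h)\dd x.
\end{equation}
The right hand side tends to $\int_{\Omega^1}fe_3\cdot\bar R\psi$. On
the left, replace $h^{-2}\tau(\Id+h^2G^h)$ by $\mathcal L_3(G^h)$. By
\eqref{pointwise}, the error is at most:
\begin{equation*}
\epsilon\|G^h\|_{L^2}\|\Psi^h\|_{L^2}
+C_\epsilon h^2\|\Psi^h\|_{L^\infty}
\big(\|G^h\|_{L^2}^2+h^{-4}I^h(u^h)\big)\leq C(\epsilon+C_\epsilon h),
\end{equation*}
with $C$ independent of $\epsilon$, so it tends to $0$. It remains to
note that in $L^2(\Omega^1)$ we have $\mathcal L_3(G^h)\wto E$ weakly
and $(Q^h)^T\Psi^hQ^h\to\Psi$ strongly.
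\end{proof}

Our test fields are built from a profile $g\in\mathcal C_b^2(\R)$ and
from $\eta\in\mathcal C_c^\infty(\R^2,\R^2)$:
\begin{equation}\label{field}
\phi_{g,\eta}(z)=\big(\dot g(z_3)\,\eta(z'),\ -g(z_3)\dv\eta(z')\big).
\end{equation}
This field belongs to $\mathcal C^1_b(\R^3,\R^3)$, it is
divergence-free, and:
\begin{equation}\label{symgrad}
\sym\nabla\phi_{g,\eta}
=S\big(\dot g\,\nabla\eta,\ \ddot g\,\eta-g\,\nabla\dv\eta\big).
\end{equation}

\section{Identification of the operator $\Lin$}

\begin{lemma}\label{algebra}
Let $G\in\R^{3\times3}$ be traceless, and assume that
$E=\mathcal L_3(G)$ satisfies $E_{13,23}=0$. Then:
\begin{equation*}
\langle E:S(H,d)\rangle=\langle\Lin(G''):H\rangle
\qquad\forall H\in\R^{2\times2},\ d\in\R^2.
\end{equation*}
\end{lemma}

\begin{proof}
The left hand side does not depend on $d$, and $\sym G=S(G'',d_0)$ for
some $d_0$. Therefore:
\begin{equation*}
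\mathcal Q_3\big(S(G''\pm H,d_0\pm d)\big)
=\mathcal Q_3(G)\pm2\langle E:S(H,0)\rangle+\mathcal Q_3(S(H,d)).
\end{equation*}
Minimize over $d$, recalling \eqref{Q2}, and subtract the two
identities. We get $\Qin(G''+H)-\Qin(G''-H)=4\langle E:S(H,0)\rangle$,
which is the claim.
\end{proof}

\section{The trace of $G$ and the shear components of $E$}

We now check that the limiting strain and stress satisfy the hypotheses
of Lemma \ref{algebra}.

\begin{lemma}\label{trace}
$\Tr G=0$ almost everywhere in $\Omega^1$.
\end{lemma}

\begin{proof}
If $\det(\Id+B)=1$, then $|\Tr B|\leq C|B|^2$. This is trivial for
$|B|\geq1$, and for $|B|\leq1$ it follows from
$\Tr B+\Tr\cof B+\det B=0$. Taking $B=h^2G^h$ we get
$\|\Tr G^h\|_{L^1}\leq Ch^2\|G^h\|_{L^2}^2\to0$.
\end{proof}

\begin{lemma}\label{shear}
$E_{13,23}=0$ almost everywhere in $\Omega^1$.
\end{lemma}

\begin{proof}
Fix $\lambda\neq0$ and $\eta\in\mathcal C_c^\infty(\R^2,\R^2)$, and let
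$k(t)$ be $\cos\lambda t$ or $\sin\lambda t$. Take
$\phi^h=\phi_{g^h,\eta}$ with $g^h(t)=h^2k(t/h)$. Then
$|\phi^h|\leq Ch$, and by \eqref{symgrad}:
\begin{equation*}
\big|\Psi^h+\lambda^2k(y_3^h/h)\,S\big(0,\eta((y^h)')\big)\big|\leq Ch.
\end{equation*}
Since $k$ and $\eta$ are bounded and Lipschitz, (ii) and \eqref{y3}
show that Lemma \ref{limit} applies with
$\Psi=-\lambda^2k(x_3+v)S(0,\eta)$ and $\psi=0$. The two choices of $k$
together give:
\begin{equation*}
\int_\Omega e^{i\lambda v(x')}\,\eta(x')\cdot
\Big(\int_{-1/2}^{1/2}e^{i\lambda x_3}E_{13,23}(x',x_3)\dd x_3\Big)\dd x'=0.
\end{equation*}
As $\eta$ is arbitrary, the inner integral vanishes for almost every
$x'$. This proves the lemma, because the functions $e^{i\lambda x_3}$
with $\lambda\in\pi+2\pi\mathbb Z$ form a countable orthonormal basis
of $L^2(-\frac12,\frac12)$.
\end{proof}

From Lemmas \ref{algebra}, \ref{trace}, \ref{shear} and from
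\eqref{strain} we conclude that, almost everywhere in $\Omega^1$:
\begin{equation}\label{NM}
\langle E:S(H,d)\rangle=\langle N-x_3M:H\rangle
\qquad\forall H\in\R^{2\times2},\ d\in\R^2.
\end{equation}

\section{The first Euler--Lagrange equation (\ref{EL1})}

Let $\eta\in\mathcal C_c^\infty(\R^2,\R^2)$, and take
$\phi^h=\phi_{g,\eta}$ with $g(t)=\sin t$, for every $h$. The symmetric
gradient of this field is bounded and Lipschitz, and by \eqref{symgrad}
it equals $S(\nabla\eta,0)$ on the plane $z_3=0$. By (ii), Lemma
\ref{limit} applies with $\Psi=S(\nabla\eta(x'),0)$ and $\psi=0$. Using
\eqref{NM} we obtain:
\begin{equation*}
0=\int_{\Omega^1}\langle N-x_3M:\nabla\eta\rangle\dd x
=\int_\Omega\langle N:\nabla\eta\rangle\dd x'.
\end{equation*}
The restrictions of such $\eta$ to $\Omega$ are dense in
$W^{1,2}(\Omega,\R^2)$, and $N\in L^2(\Omega)$. This proves
\eqref{EL1}. \qed

\section{The second Euler--Lagrange equation (\ref{EL2})}\label{secEL2}

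{\bf 1.} Let $\xi\in\mathcal C_c^\infty(\R^2)$ and $g(t)=\cos t-1$.
Consider the divergence-free field in $\mathcal C^1_b(\R^3,\R^3)$:
\begin{equation}\label{KL}
\phi(z)=\phi_{g,\nabla\xi}(z)+\xi(z')e_3
=\big(-\sin z_3\,\nabla\xi,\ \ \xi+(1-\cos z_3)\Delta\xi\big).
\end{equation}
The symmetric gradient of $\xi e_3$ is $S(0,\nabla\xi)$, so
\eqref{symgrad} gives:
\begin{equation*}
\sym\nabla\phi
=S\big(-\sin z_3\,\nabla^2\xi,\ (1-\cos z_3)\nabla(\xi+\Delta\xi)\big).
\end{equation*}
Since $|\sin t-t|+|1-\cos t|\leq t^2$ and $\nabla^2\xi$ is Lipschitz,
for all $z\in\R^3$ and $x'\in\R^2$ we have:
\begin{equation}\label{taylor}
\big|\sym\nabla\phi(z)+z_3\,S(\nabla^2\xi(x'),0)\big|
\leq C\,|z_3|\,|z-(x',0)|.
\end{equation}

{\bf 2.} Take $\phi^h=\phi/h$. Then $h\|\Psi^h\|_{L^\infty}\leq C$, and
$h\phi^h(y^h)\to\phi(x',0)=\xi e_3$ in $L^2(\Omega^1)$ by (ii). Further,
\eqref{taylor} yields:
\begin{equation*}
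\Big\|\Psi^h+\frac{y_3^h}{h}\,S(\nabla^2\xi,0)\Big\|_{L^2}
\leq C\,\Big\|\frac{y_3^h}{h}\Big\|_{L^4}\,\|y^h-(x',0)\|_{L^4}\to0,
\end{equation*}
by (ii), \eqref{y3} and the embedding
$W^{1,2}(\Omega^1)\subset L^4(\Omega^1)$. Thus Lemma \ref{limit}
applies with $\Psi=-(x_3+v)S(\nabla^2\xi,0)$ and $\psi=\xi e_3$. By
\eqref{NM}, its conclusion reads:
\begin{equation}\label{last}
\begin{split}
\bar R_{33}\int_\Omega f\xi\dd x'
&=-\int_{\Omega^1}(x_3+v)\langle N-x_3M:\nabla^2\xi\rangle\dd x\\
&=\frac1{12}\int_\Omega\langle M:\nabla^2\xi\rangle\dd x'
-\int_\Omega\langle N:v\nabla^2\xi\rangle\dd x'.
\end{split}
\end{equation}

{\bf 3.} As $N$ is symmetric, \eqref{EL1} with $\tilde w=v\nabla\xi$
gives:
\begin{equation*}
-\int_\Omega\langle N:v\nabla^2\xi\rangle\dd x'
=\int_\Omega\langle N:\nabla v\otimes\nabla\xi\rangle\dd x'.
\end{equation*}
Hence \eqref{last} is \eqref{EL2} for $\tilde v=\xi$. Such functions are
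dense in $W^{2,2}(\Omega)$, and each term of \eqref{EL2} is continuous
in $\tilde v\in W^{2,2}(\Omega)$, because
$W^{1,2}(\Omega)\subset L^4(\Omega)$. The proof of Theorem \ref{thmain}
is complete. \qed

\appendix
\section{Some regularity of the boundary is necessary}

We show that Theorem \ref{thmain} fails on a suitable bounded, simply
connected domain of the classical ``rooms and passages'' type. Let
$F_0=\Id+e_3\otimes e_1$, and let $W_0$ satisfy (a)--(e). Take a smooth
function $\rho$ that is positive on $(0,\infty)$, equals the identity
outside a compact subset of $(0,\infty)$, and has
$\dot\rho(W_0(F_0))=0$. Then $W=\rho\circ W_0$ satisfies (a)--(e), and
$DW(F_0)=0$.

Put $a_k=4^{-k}$ for $k\geq1$, and
$\Omega=\{0<x_1<1,\ 0<x_2<b(x_1)\}$, where $b=a_k^8$ on $[a_k,2a_k]$
and $b=1$ elsewhere. Let $s_k$ be the continuous function that equals
$-a_k$ on $(0,a_k]$, has slope $1$ on $[a_k,2a_k]$, and vanishes on
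$[2a_k,1)$. For $a_{k+1}^2<h\leq a_k^2$ define $u^h(x)=x+s_k(x_1)e_3$.
Since $\nabla u^h\in\{\Id,F_0\}$, these maps are incompressible and
solve \eqref{EqEqn} with $f=0$. Also, $I^h(u^h)=W(F_0)a_k^9\leq Ch^4$.

If (iii) and (iv) held, then along a subsequence we would have
$\|\ell^h+s_k(\bar R^h)^Te_3\|_{L^2(\Omega)}\leq Ch$ for some affine
maps $\ell^h$. As $s_k=0$ on $(\frac12,1)\times(0,1)$, this forces
$|\ell^h|\leq Ch$ on $\Omega$, and so
$\|s_k\|^2_{L^2(\Omega)}\leq Ch^2$. But the rectangle
$(\frac12a_k,a_k)\times(0,1)\subset\Omega$ alone contributes
$\frac12a_k^3\geq\frac12h^{3/2}$ to this quantity, a contradiction.

\end{document}
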